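\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\leb}{\lambda^d}
\newcommand{\Mink}{\mathcal M}
\newcommand{\aMink}{\widetilde{\mathcal M}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dlog}{\frac{\dd\e}{\e}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Minkowski content of conformal images: a short proof]
{A short proof of the Minkowski content formulae for conformal images
of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

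\begin{abstract}
Freiberg and Kombrink proved that a conformal $\mathcal C^{1+\alpha}$ image $F$
of a strongly separated self-similar set $K$ has a (local) average Minkowski
content, computed it from that of $K$, and showed that $F$ inherits (local)
Minkowski measurability from $K$. We derive all of these statements, together
with the existence of the average contents of $K$ itself, from two short
elementary lemmas. The proof needs no renewal or ergodic theorem, no compactness
of measures and no distinction between lattice and nonlattice systems. It works
for conformal $\mathcal C^1$ maps, and a brief supplement extends it to the open
set condition.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Minkowski dimension of a set records the rate at which the volume of its
$\e$-neighbourhood decays, and the Minkowski content records the leading
coefficient. The content can therefore tell apart sets of equal dimension, which
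led Mandelbrot to use it for quantifying lacunarity \cite{Man}. It also governs
the second term in the eigenvalue asymptotics of fractal strings \cite{LP}. Since
the rescaled volume oscillates even for the middle third Cantor set, one studies
its logarithmic average as well.

For self-similar sets with the open set condition, Gatzouras \cite{Gat} used the
renewal theorem to show that the average content always exists and that the
content exists in the nonlattice case. Winter \cite{Win} turned these limits into
weak limits of measures. Kesseb\"ohmer and Kombrink \cite{KK} treated
self-conformal subsets of the line, and Freiberg and Kombrink \cite{FK} treated
conformal images of self-similar sets in $\R^d$. Later, Bohl \cite{Bohl} obtained
the local average content of general self-conformal sets by ergodic theory. In
work on SLE, Zhan proved that Minkowski content measures are conformally
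covariant (\cite[Lemma~2.6]{Z1}, \cite[Theorem~6.13]{Z2}). These two statements
assume that the measure exists on the original set and do not concern averages.

This note gives a short proof of the main results of \cite{FK}, in the following
setting.

\begin{setting}\label{setting}
Let $\phi_1,\dots,\phi_N$, $N\ge2$, be similarities of $\R^d$ with ratios
$r_i\in(0,1)$, and let $K$ be the nonempty compact set with
$K=\bigcup_i\phi_iK$. Assume the \emph{strong separation condition} (SSC): the
sets $\phi_iK$ are pairwise disjoint. Define $\delta$ by $\sum_ir_i^\delta=1$.
Let $g$ be a $\mathcal C^1$ diffeomorphism from an open set $\mathcal U\supset K$
onto an open subset of $\R^d$. Assume that $g$ is \emph{conformal}: each $Dg(x)$
is an orthogonal matrix times a positive number $|g'(x)|$. Put $F\coloneqq g(K)$.
\end{setting}

In \cite{FK} it is also assumed that $|g'|$ is H\"older continuous, which we do
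not need. The statements below presuppose the classical facts that
$0<\mathcal H^\delta(K)<\infty$ and that $K$, hence also its bi-Lipschitz image
$F$, has Minkowski dimension $\delta$ (\cite{Hut}, \cite[Theorem~9.3]{Fal}). We
write $\mu_\delta\coloneqq\mathcal H^\delta|_K/\mathcal H^\delta(K)$ for the
normalised Hausdorff measure on $K$ and $\leb$ for Lebesgue measure.

\begin{definition}[Minkowski contents]
Let $Y\subset\R^d$ be compact with Minkowski dimension $\delta$, and put
$Y_\e\coloneqq\{x\mid\operatorname{dist}(x,Y)\le\e\}$. The \emph{Minkowski
content} and the \emph{average Minkowski content} of $Y$ are
\[
 \Mink(Y)\coloneqq\lim_{\e\to0}\e^{\delta-d}\leb(Y_\e),\qquad
 \aMink(Y)\coloneqq\lim_{T\to0}\frac1{|\ln T|}\int_T^1\e^{\delta-d}\leb(Y_\e)\dlog,
\]
when these limits exist. If the first one does, $Y$ is \emph{Minkowski
measurable}. The \emph{local} versions $\Mink(Y,\cdot)$ and $\aMink(Y,\cdot)$ are
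the corresponding weak limits of finite measures, with $\leb(Y_\e\cap\cdot)$ in
place of $\leb(Y_\e)$.
\end{definition}

The next two theorems contain Theorems 1.6 and 1.7 of \cite{FK}.

\begin{theorem}[(Average) Minkowski content]\label{thm:global}
Assume Setting~\ref{setting}.
\begin{enumerate}
\item $\aMink(K)$ and $\aMink(F)$ exist, lie in $(0,\infty)$ and satisfy
\[
 \aMink(F)=\aMink(K)\int_K|g'|^\delta\,\dd\mu_\delta .
\]
\item If $K$ is Minkowski measurable, then so is $F$, with $\Mink(K)=\aMink(K)$
and $\Mink(F)=\aMink(F)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Local (average) Minkowski content]\label{thm:local}
Assume Setting~\ref{setting}.
\begin{enumerate}
\item $\aMink(K,\cdot)$ and $\aMink(F,\cdot)$ exist. With $g_\star$ denoting the
push forward, they are
\[
 \aMink(K,\cdot)=\aMink(K)\,\mu_\delta,\qquad
 \dd\aMink(F,\cdot)=|g'\circ g^{-1}|^\delta\,\dd\bigl(g_\star\aMink(K,\cdot)\bigr).
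\]
\item If $K$ is Minkowski measurable, in particular if $\Mink(K,\cdot)$ exists,
then both $\Mink(K,\cdot)$ and $\Mink(F,\cdot)$ exist and equal their average
versions.
\end{enumerate}
\end{theorem}

The proof in \cite{FK} starts from the theorems of Gatzouras and Winter and
treats ordinary and averaged limits separately. For the latter it uses the
lattice renewal asymptotics, Prohorov's theorem, a generator of the Borel sets
built from the strong open set condition, and a boundary estimate from
\cite{Win}. We need none of these. Everything is reduced to the scalar function
\[
 v(\e)\coloneqq\e^{\delta-d}\leb(K_\e),\qquad\e>0.
\]
A maximum principle shows that $v$ has a logarithmic average
(Lemma~\ref{lem:average}). The rescaled integral of a test function over $F_\e$
is then squeezed between finite combinations of dilates of $v$
(Lemma~\ref{lem:compare}). This one inequality both localises the content and
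transports it by $g$, and it serves for both kinds of limit.

Several ingredients are borrowed. The scaling identity \eqref{eq:scaling} is the
starting point of the renewal approach \cite{Lal,Fal95,Gat}, and subtracting the
linear term from an integrated renewal equation is a classical device (cf.\
\cite[Chapter~XI]{Fel}). Cutting $K$ into pieces on which $g$ is almost a
similarity is the geometric idea of \cite{FK}, whose lower estimate for the total
mass is the closest precursor of Lemma~\ref{lem:compare}. The comparison of
parallel volumes under bi-Lipschitz maps is standard, see for instance \cite{ZZ}.
Our contribution is to show that these elementary steps suffice.

The proof also evaluates the constant. For $b>0$ define the weighted mean
\begin{equation}\label{eq:m}
 m(b)\coloneqq\frac1\chi\sum_{i=1}^Nr_i^\delta\int_b^{b/r_i}v(\e)\dlog,
 \qquad\text{where}\quad\chi\coloneqq-\sum_{i=1}^Nr_i^\delta\ln r_i,
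\end{equation}
and put $\beta\coloneqq\frac12\min_{i\ne j}\operatorname{dist}(\phi_iK,\phi_jK)>0$.

\begin{corollary}\label{cor}
In Setting~\ref{setting}, for every $b\in(0,\beta]$,
\[
 \aMink(K)=m(b)\qquad\text{and}\qquad
 \aMink(F,\cdot)=m(b)\,g_\star\bigl(|g'|^\delta\mu_\delta\bigr).
\]
\end{corollary}

\begin{remark}
This agrees with the formula in \cite[Corollary~1.14]{FK}, which uses the
function $R(\e)\coloneqq\leb(K_\e)-\sum_{i\colon r_i\ge\e}\leb((\phi_iK)_\e)$.
Indeed, for small $b$ the function $R$ vanishes on $(0,b)$, and a substitution
gives $\int_b^1\e^{\delta-d-1}R(\e)\,\dd\e=\chi m(b)$. If the numbers $\ln r_i$
lie in no discrete subgroup of $\R$, then $K$ is Minkowski measurable by
\cite{Gat}, so part~(ii) of both theorems applies. This criterion plays no role
in our proofs.
\end{remark}

Finally, the method tolerates small overlaps. The \emph{open set condition} (OSC)
asks for a nonempty bounded open set $O$ whose images $\phi_iO$ are pairwise
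disjoint subsets of $O$. The classical facts quoted after Setting~\ref{setting}
hold under this condition too.

\begin{theorem}[Open set condition]\label{thm:osc}
Theorems~\ref{thm:global} and~\ref{thm:local} remain true when the SSC is
replaced by the OSC. In this case $\aMink(K)=\inf_{b>0}m(b)$.
\end{theorem}

For earlier existence results under the OSC we refer again to
\cite{Gat,Win,KK,Bohl}.

\section{Proofs}

We prove two lemmas and deduce Theorems~\ref{thm:global} and~\ref{thm:local} and
Corollary~\ref{cor} together. Theorem~\ref{thm:osc} is a supplement and is proved
last. Let $r_{\min}$ and $r_{\max}$ be the least and the greatest of the $r_i$.

\medskip\noindent\emph{Words.}
For $\om\in\{1,\dots,N\}^n$ put
$\phi_\om\coloneqq\phi_{\om_1}\circ\dots\circ\phi_{\om_n}$ and
$r_\om\coloneqq r_{\om_1}\cdots r_{\om_n}$. For fixed $n$ the sets $\phi_\om K$
partition $K$, and $\mu_\delta(\phi_\om K)=r_\om^\delta$ by the scaling of
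Hausdorff measure.

\medskip\noindent\emph{Averages.}
For a locally integrable function $u$ on $(0,\infty)$ and $0<T<1$ write
\[
 A_Tu\coloneqq\frac1{|\ln T|}\int_T^1u(\e)\dlog .
\]
The upper and lower limits of $A_Tu$ as $T\to0$ depend only on the values of $u$
near $0$. If $u$ has a limit at $0$, finite or not, then $A_Tu$ has the same
limit. If $A_Tu\to a\in\R$, then also $A_T[u(c\,\cdot)]\to a$ for each $c>0$,
because the dilation replaces the range of integration by $[cT,c]$ and
$|\ln cT|/|\ln T|\to1$.

Note that $v$ is positive and locally integrable, as $\leb(K_\e)$ is monotone in
$\e$. In particular $0<m(b)<\infty$ for all $b>0$.

\begin{lemma}[Averaging Lemma]\label{lem:average}
The function $m$ has a constant value $m_0$ on $(0,\beta]$, and $A_Tv\to m_0$ as
$T\to0$.
\end{lemma}

\begin{proof}
For $\e<\beta$ the set $K_\e$ is the disjoint union of the sets
$(\phi_iK)_\e=\phi_i(K_{\e/r_i})$. Taking volumes,
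\begin{equation}\label{eq:scaling}
 v(\e)=\sum_ir_i^\delta\,v(\e/r_i).
\end{equation}
Since $\sum_ir_i^\delta=1$, definition \eqref{eq:m} gives
\begin{equation}\label{eq:constant}
 \chi\bigl(m(T)-m(b)\bigr)
 =\int_T^b\Bigl(v(\e)-\sum_ir_i^\delta\,v(\e/r_i)\Bigr)\dlog\qquad(0<T<b),
\end{equation}
so $m$ is constant on $(0,\beta]$. For $a\in\R$ and $T>0$ put
$E_a(T)\coloneqq\int_T^1(v(\e)-a)\,\dd\e/\e$. Again by \eqref{eq:m},
\begin{equation}\label{eq:mean}
 E_a(T)-\sum_ir_i^\delta\,E_a(T/r_i)=\chi\bigl(m(T)-a\bigr).
\end{equation}
Thus for $T\le\beta$ the value $E_{m_0}(T)$ is a convex combination of the values
$E_{m_0}(T/r_i)$. By induction on $k$, any upper or lower bound for the
continuous function $E_{m_0}$ on $[\beta,\beta/r_{\min}]$ persists on
$[r_{\max}^k\beta,\beta/r_{\min}]$. So $E_{m_0}$ is bounded near $0$, and
$A_Tv=m_0+E_{m_0}(T)/|\ln T|\to m_0$.
\end{proof}

\begin{lemma}[Comparison Lemma]\label{lem:compare}
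Let $f\colon\R^d\to(0,\infty)$ be continuous, and put
\[
 I(\e)\coloneqq\e^{\delta-d}\int_{F_\e}f\,\dd\leb,\qquad
 J\coloneqq\int_K(f\circ g)\,|g'|^\delta\,\dd\mu_\delta .
\]
For each $q>1$ there are finitely many numbers $w_\om,s_\om>0$ with
$\sum_\om w_\om=J$ such that, for all sufficiently small $\e$,
\begin{equation}\label{eq:compare}
 q^{-d-1}\sum_\om w_\om\,v\Bigl(\frac\e{qs_\om}\Bigr)\le I(\e)\le
 q^{d+1}\sum_\om w_\om\,v\Bigl(\frac\e{s_\om}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix an open ball $B\supset K$ and $\eta>0$ with $K_\eta\subset\mathcal U$, and put
$\theta\coloneqq(q-1)/(q+1)$. On $K_\eta$ the maps $Dg$ and $f\circ g$ are
uniformly continuous, and $|g'|$ and $f\circ g$ are bounded away from $0$. We may
therefore fix $n$ so large that, for each word $\om$ of length $n$, the ball
$\phi_\om B$ lies in $K_\eta$ and
\[
 \|Dg-Dg(z_\om)\|\le\theta\,|g'(z_\om)|,\qquad f_\om\le f\circ g\le qf_\om
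 \qquad\text{on }\phi_\om B.
\]
Here $z_\om$ is the centre of this ball and $f_\om$ is the infimum of $f\circ g$
over it. Put
\[
 h_\om\coloneqq g\circ\phi_\om|_B,\qquad
 s_\om\coloneqq(1-\theta)\,r_\om|g'(z_\om)|,\qquad
 w_\om\coloneqq\int_{\phi_\om K}(f\circ g)\,|g'|^\delta\,\dd\mu_\delta .
\]
Then $\sum_\om w_\om=J$. The linear map $Dg(z_\om)$ multiplies all lengths by
$|g'(z_\om)|$, so the mean value inequality for $x\mapsto g(x)-Dg(z_\om)x$ on
$\phi_\om B$ yields
\begin{equation}\label{eq:bilip}
 s_\om|x-y|\le|h_\om(x)-h_\om(y)|\le qs_\om|x-y|\qquad(x,y\in B).
\end{equation}
Letting $y\to x$ shows that $s_\om\le r_\om|g'|\le qs_\om$ on $\phi_\om B$.
Together with $\mu_\delta(\phi_\om K)=r_\om^\delta$ this gives
\begin{equation}\label{eq:weights}
 s_\om^d\le|\det Dh_\om|\le(qs_\om)^d,\qquad
 f_\om s_\om^\delta\le w_\om\le q^{1+\delta}f_\om s_\om^\delta .
\end{equation}

The finitely many compact sets $h_\om K$ partition $F$, and each lies in the open
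set $h_\om B$. Let $\e$ be so small that the sets $(h_\om K)_\e$ are pairwise
disjoint, $(h_\om K)_\e\subset h_\om B$ and $K_{\e/s_\om}\subset B$ for all $\om$.
Then \eqref{eq:bilip} implies
\[
 h_\om\bigl(K_{\e/(qs_\om)}\bigr)\subseteq(h_\om K)_\e\subseteq
 h_\om\bigl(K_{\e/s_\om}\bigr).
\]
Integrate $\e^{\delta-d}f$ over these three sets and change variables in the outer
two. The determinant bounds in \eqref{eq:weights} give
\[
 q^{\delta-d}f_\om s_\om^\delta\,v\Bigl(\frac\e{qs_\om}\Bigr)
 \le\e^{\delta-d}\int_{(h_\om K)_\e}f\,\dd\leb
 \le q^{d+1}f_\om s_\om^\delta\,v\Bigl(\frac\e{s_\om}\Bigr).
\]
Inserting the bounds for $w_\om$ from \eqref{eq:weights} and summing over $\om$
proves \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:global} and~\ref{thm:local} and of
Corollary~\ref{cor}]
Let $f$, $I$ and $J$ be as in Lemma~\ref{lem:compare}. By
Lemma~\ref{lem:average}, $A_T[v(c\,\cdot)]\to m_0$ for each $c>0$. Averaging
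\eqref{eq:compare} therefore gives
\[
 q^{-d-1}m_0J\le\liminf_{T\to0}A_TI\le\limsup_{T\to0}A_TI\le q^{d+1}m_0J .
\]
As $q>1$ is arbitrary, $A_TI\to m_0J$. Every bounded continuous function is a
difference of two positive ones, so $\aMink(F,\cdot)$ exists and
\[
 \aMink(F,\cdot)=m_0\,g_\star\bigl(|g'|^\delta\mu_\delta\bigr).
\]
The case $g=\mathrm{id}$ reads $\aMink(K,\cdot)=m_0\mu_\delta$. Taking $f=1$ gives
$\aMink(K)=m_0\in(0,\infty)$ and $\aMink(F)=m_0\int_K|g'|^\delta\,\dd\mu_\delta$.
This proves part~(i) of both theorems and the corollary.

Now suppose that $K$ is Minkowski measurable, that is, $v$ has a limit at $0$.
(If $\Mink(K,\cdot)$ exists, this follows by testing with the constant $1$.) By
Lemma~\ref{lem:average} the limit is $m_0$. Letting $\e\to0$ and then $q\to1$ in
\eqref{eq:compare} gives $I(\e)\to m_0J$. Hence $\Mink(F,\cdot)$ exists and
equals $\aMink(F,\cdot)$. The special cases $g=\mathrm{id}$ and $f=1$ supply the
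remaining assertions in part~(ii) of both theorems.
\end{proof}

This completes the proof of the main results of \cite{FK}. We turn to the
supplement.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
We adapt the two lemmas in turn.

Without separation, \eqref{eq:scaling} holds with ``$\le$'' for all $\e>0$, so
$m$ is nondecreasing by \eqref{eq:constant}. Put $m_0\coloneqq\inf m$ and fix
$b>0$. For $T\le b$ the right side of \eqref{eq:mean} is nonpositive if $a=m(b)$
and nonnegative if $a=m_0$. The induction in Lemma~\ref{lem:average}, with $b$ in
place of $\beta$, bounds $E_{m(b)}$ from above and $E_{m_0}$ from below near $0$.
Thus
\[
 m_0\le\liminf_{T\to0}A_Tv\le\limsup_{T\to0}A_Tv\le m(b)
\]
for all $b$, and so $A_Tv\to m_0$. To see that $m_0>0$, take a maximal family of
disjoint closed $\e$-balls centred in $K$, with $P_\e$ members. The doubled balls
cover $K$, whence $\liminf_{\e\to0}P_\e(4\e)^\delta\ge\mathcal H^\delta(K)>0$.
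Since $v(\e)$ is at least $P_\e\e^\delta$ times the volume of the unit ball,
$m_0\ge\liminf_{\e\to0}v(\e)>0$.

In Lemma~\ref{lem:compare} we still have $\sum_\om w_\om=J$. Indeed, the sets
$\phi_\om K$ cover $K$ and their measures $r_\om^\delta$ add up to $1$, so they
overlap in $\mu_\delta$-null sets. The proof of that lemma now yields
\eqref{eq:compare} with $I$ replaced by
\[
 I^*(\e)\coloneqq\e^{\delta-d}\sum_\om\int_{(h_\om K)_\e}f\,\dd\leb .
\]
Let $L$ bound $\|D(g^{-1})\|$ on a neighbourhood of $F$, and let $C$ bound
$(f\circ g)|g'|^d$ on $K_\eta$. For small $\e$ the map $g^{-1}$ sends each
$(h_\om K)_\e$ into $(\phi_\om K)_{L\e}\subset K_\eta$. A change of variables
gives
\begin{align*}
 0\le I^*(\e)-I(\e)
 &=\e^{\delta-d}\int_{F_\e}\Bigl(\sum_\om\mathbf 1_{(h_\om K)_\e}-1\Bigr)f\,\dd\leb\\
 &\le C\e^{\delta-d}\int_{K_{L\e}}\Bigl(\sum_\om\mathbf 1_{(\phi_\om K)_{L\e}}-1\Bigr)\dd\leb\\
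 &=CL^{d-\delta}\Bigl(\sum_\om r_\om^\delta\,v(L\e/r_\om)-v(L\e)\Bigr).
\end{align*}
The averages of the last bracket tend to $m_0-m_0=0$, and so does the bracket
itself if $K$ is Minkowski measurable. For each fixed $q$, the difference $I^*-I$
thus affects none of the limits in the preceding proof, which applies as before.
\end{proof}

\end{document}
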